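# A Short Proof of the Ergodicity of Two Hard Balls in a Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Simányi's theorem that two hard balls in a $\nu$-dimensional box form a Bernoulli flow. It starts from Pesin theory and does not use the Theorem on Local Ergodicity, the Chernov–Sinai Ansatz, or topological dimension theory.

## 1. Introduction

### The Model and the Theorem

Fix $\nu\ge2$, $0\le k\le\nu$ and $0<r<1/4$. Two balls of unit mass and radius $r$, with centers $q_1,q_2\in[0,1]^k\times\mathbb T^{\nu-k}$, move freely and collide elastically with each other and with the walls. We fix the energy and set the periodic components of $q_1+q_2$ and $\dot q_1+\dot q_2$ to zero. This is the *standard $(\nu,k,r)$ flow* of [14].

**Theorem (Simányi [14]).** *Every standard $(\nu,k,r)$ flow is ergodic, and it is a Bernoulli flow.*

### Some Historical Notes

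The case $k=0$ is due to Sinai [18] and to Sinai and Chernov [19]. Simányi [14] takes it as the base of an induction on $k$. His inductive step uses the Theorem on Local Ergodicity [19, 1], the Transversal Fundamental Theorem and its zig-zag corollary [9], and the theory of slim sets. It also needs the Chernov–Sinai Ansatz, which says that almost every singular orbit is sufficient. This is obtained by adapting an argument of [13].

After unfolding, the system is an orthogonal cylindric billiard in the sense of Szász [20], as Bálint and Troubetzkoy point out for the square [2]. The ergodicity theorems of [2, 15, 20] rest on the same machinery. The Ansatz was removed from the planar local ergodic theorem in [5]. The preprint [17] addresses its removal in all dimensions, and is not used here.

### The Strategy of the Proof

The main observation is that singular orbits need not be sufficient. It is enough that their neutral vectors be *tangent to the singularity hypersurface*. In Section 3 this weak Ansatz follows in a few lines from Fubini's theorem. In Section 4 we derive local ergodicity from it, using difference quotients in place of coverings and chains. In Section 5 a Baire category argument shows that an invariant function depends on the velocity alone, and so is constant. The case $k=0$ is proved along with the others.

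The unfolding, the induction and the two kinds of splitting come from [14]. Lemma 2.1 is the usual transversality argument [9, 11]. Lemmas 3.3 and 5.2 are forms of the ball avoiding arguments found in [14, 2]. Section 4 follows the plan of Sinai and Chernov [19, 9], who introduced the tail bound and its proof by counting returns. The idea of pulling back flat fronts to a thin layer along a separating hypersurface, used in Lemma 5.1, is from [16].

## 2. Prerequisites

### The Billiard Table

Put $u=q_1-q_2$, and $y_j=(q_1+q_2)_j$ for $j\le k$. For $j>k$ we read $u_j=2(q_1)_j$ in $\mathbb R/2\mathbb Z$. This change of variables is a similarity. Up to the time scale, our flow $S^t$ is therefore the unit speed billiard in
$$\mathbf Q=\{q=(u,y):\ |u_j|\le y_j\le 2-|u_j|\ \ (j\le k),\quad \operatorname{dist}(u,\Gamma)\ge R\},$$
where $R=2r<1/2$ and $\Gamma=\{0\}^k\times\{0,1\}^{\nu-k}$. For the induction we allow $\Gamma$ to be any nonempty subset of this set. Write $d=\nu+k$, $\mathbf M=\mathbf Q\times\mathbb S^{d-1}$, $x=(q,v)$ and $d\mu=dq\,dv$.

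The interior of $\mathbf Q$ is connected, as one sees by first moving every $y_j$ to $1$. Its faces are flat walls and disjoint cylinders. Faces through a common point have linearly independent normals: on a cylinder, two walls with index $j$ meet only where $u_j=0$.

A collision is *regular* if it is transversal and lies on just one face. Otherwise it is *singular*. An orbit or orbit segment is regular if all its collisions are. Collisions with cylinders are *ball collisions*.

### Unfolding

Let $\|s\|=\operatorname{dist}(s,2\mathbb Z)$. Unfold each square $|u_j|\le y_j\le2-|u_j|$ across its sides, starting from the initial point of the orbit. The reflections preserve the unordered pair $\{\|u_j\|,\|y_j\|\}$. Hence the unfolded coordinates $(\hat u,\hat y)\in(\mathbb R/2\mathbb Z)^d$ satisfy
$$|u_j|=\min(\|\hat u_j\|,\|\hat y_j\|),\qquad j\le k.$$
Thus $\Delta=\operatorname{dist}(u,\Gamma)$ is a $1$-Lipschitz function on this torus.

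The unfolded velocity changes only at ball collisions. A regular ball collision acts on $\nu$ coordinates, its *active set*. These are the $\hat u_j$ with $j>k$ and, for each $j\le k$, the one of $\hat u_j,\hat y_j$ that attains the minimum.

Let $\mathbf M^\#$ be the open set of $x\in\operatorname{int}\mathbf M$ such that no coordinate of $v$ vanishes and the line $q+tv$ in the torus meets $\{\Delta<R\}$. It contains every interior point whose velocity has rationally independent coordinates.

A line that meets $\{\Delta<R\}$ does so at arbitrarily large positive and negative times. This also applies to the line leaving a regular ball collision. So every regular half-orbit starting in $\mathbf M^\#$ has infinitely many ball collisions.

### Jacobi Fields and Sufficiency

Along a regular orbit, a tangent vector $(\delta q,\delta v)$ defines a *Jacobi field* $\xi(t)$, the component of $\delta q(t)$ orthogonal to $v(t)$. Between collisions $\dot\xi=\delta v$ is constant. At a collision with reflection $\mathcal R$,
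$$\xi^+=\mathcal R\xi^-,\qquad \dot\xi^+=\mathcal R(\dot\xi^-+\Theta\xi^-),$$
where $\Theta$ is symmetric and positive semi-definite [19, 9]. At a wall $\Theta=0$. At a ball collision, $\Theta\xi=0$ exactly when the $u$-part of $\xi$ is parallel to $\dot u$.

Consequently $\omega(\xi,\zeta)=\langle\xi,\dot\zeta\rangle-\langle\dot\xi,\zeta\rangle$ is constant in time, $Q_t(\xi)=\langle\xi(t),\dot\xi(t)\rangle$ is nondecreasing, and $|\xi|^2$ is convex.

A field is *neutral* if $\dot\xi\equiv0$, or equivalently if $|\xi|$ is constant. A point with a regular orbit is *sufficient* if the orbit carries no nonzero neutral field. Some finite segment of the orbit then has the same property.

### Sections and Quoted Results

Given $x_0=(q_0,v_0)\in\operatorname{int}\mathbf M$, use coordinates $(q,p)$ on the hypersurface $q-q_0\perp v_0$, where $p$ is the projection of $v$ to $v_0^\perp$. A *section at $x_0$* is a small ball $\Pi$ about $x_0$ in these coordinates. We write $U$ for the concentric ball of half the radius.

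Tangent vectors of $\Pi$ correspond bijectively to Jacobi fields, and $\omega$ is the standard symplectic form. The measure $dm=dq\,dp$ is preserved by the return map to $U$, and $d\mu=dm\,dt$. A *disk of radius $\rho$ at $x$* is a $C^1$ graph $p=\phi(q)$, $|q-q(x)|<\rho$, lying in $\Pi$ and passing through $x$.

We quote four general results. "Area" means Hausdorff measure of codimension one, and $Z^{[\delta]}$ is the $\delta$-neighborhood of $Z$.

**(A)** [3] In a compact semi-dispersive billiard whose faces meet with independent normals, the number of collisions on regular orbit segments of length one is bounded.

**(B)** [6, 3.2.39], [10] If $Z$ is a compact subset of a bounded semialgebraic set of positive codimension, then
$$\limsup_{\delta\to0}\delta^{-1}\operatorname{vol}Z^{[\delta]}\le C\operatorname{area}Z<\infty,$$
where $C$ depends only on the ambient space.

**(C)** (Pesin theory [8, 19]) If almost every point is sufficient, then almost every point has local stable and unstable manifolds of dimension $d-1$, and both families are absolutely continuous.

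We use (C) as follows. A disk at $x$ is *stable* if the flow carries it, along regular segments, into the local stable manifold of a later point of the orbit of $x$. Its points have regular forward orbits, asymptotic to that of $x$ up to a time shift. Its tangent fields have $Q_t\le0$ for all $t\ge0$. Unstable disks are defined symmetrically.

Almost every $x\in\Pi$ has disks of both kinds. If $\Omega\subset\Pi$ has full measure, then by absolute continuity, for almost every pair $(x,x')$, every transversal intersection of a stable disk at $x$ with an unstable disk at $x'$ lies in $\Omega$.

**(D)** [19, 7, 4, 12] If almost every point is sufficient and the flow is ergodic, then it is a K-flow and a Bernoulli flow. In particular it is mixing.

### Special Collisions

A regular ball collision is *degenerate* if some coordinate of the incoming velocity $\dot u$ vanishes, or if $u_j=0$ for some $j\le k$. Singular and degenerate collisions are called *special*. An orbit without them is *ordinary*.

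**Lemma 2.1.** *Consider the interior points whose orbit, regular until then, meets a special collision of a given kind at a time $t^*\in(0,T]$. They form finitely many semialgebraic submanifolds, called future strata. Times $t^*\in[-T,0)$ likewise give past strata.*

*At each point of a stratum there is a Jacobi field $\zeta\ne0$ such that $\omega(\cdot,\zeta)$ vanishes on the tangent space of the stratum. On a future stratum, $Q_t(\zeta)\le0$ for $0\le t<t^*$. On a past stratum, $Q_0(\zeta)>0$.*

**Proof.** By (A) and the Tarski–Seidenberg theorem, these sets are semialgebraic, as are the time and place of the first such collision. Stratify so that these functions are smooth.

For a tangential collision, let $e$ be the normal of the face. If the collision lies on two faces or has $u_j=0$, its place is confined to a submanifold of codimension two. Let $e\neq0$ then be orthogonal to this submanifold and to $v$. Here velocities and fields are taken at $t^*$, on the side facing time $0$.

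Within the stratum, the variation of the place is $\xi(t^*)$ plus a multiple of $v$. So $\langle\xi(t^*),e\rangle=0$, and we take $\zeta(t^*)=0$, $\dot\zeta(t^*)=e$.

If the incoming $\dot u_j$ vanishes, take $\zeta=e_j$, $\dot\zeta=0$ just before the collision, where $e_j$ is the unit vector of the $u_j$-axis. Since $e_j$ is not parallel to $\dot u$, the value $Q(\zeta)$ jumps from zero to a positive number. □

All strata therefore have positive codimension, and almost every orbit is ordinary. We take the past singular strata to be the time reversals of the future ones.

Let $J$ be a past stratum of codimension one. Its field $\zeta$ is not proportional to the field of a future stratum. Nor is it proportional to the field with initial data $(c,0)$, which plays the same role for a hypersurface $\langle v,c\rangle=0$. All these sets thus meet $J$ in zero area, and
$$\text{almost every point of $J$ lies in $\mathbf M^\#$ and has an ordinary forward orbit.}\tag{2.2}$$
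The lemma and these transversality statements also hold inside a section, with the same proof.

## 3. Neutrality Implies Splitting

**From now on we assume that the Theorem holds for all tables with a smaller value of $k$.** Everything proved below then applies to those tables too.

A *splitting set* is a set $D$ of unfolded coordinates of one of two kinds:

1. a single coordinate $\hat u_j$ or $\hat y_j$ with $j\le k$;
2. when $k=\nu$, one coordinate from each pair $\{\hat u_j,\hat y_j\}$.

For $k=0$ there are none. Let $F_D^+$ be the set of $x\in\mathbf M^\#$ whose forward orbit is ordinary and has every active set equal to $D$ or disjoint from $D$. Define $F_D^-$ by the backward orbit, and put $F_D=F_D^+\cap F_D^-$. Let $P_D$ be the projection onto the coordinates in $D$.

**Lemma 3.1.** *Let $x\in\mathbf M^\#$ have an ordinary forward orbit, and let $\xi$ be neutral along it. Then $\xi(0)$ is a linear combination of $v$ and the vectors $P_Dv$ for which $x\in F_D^+$. The same holds for whole orbits, with $F_D$ in place of $F_D^+$.*

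**Proof.** At each ball collision there is a number $\kappa$ such that $\xi_i=\kappa v_i$ for all active coordinates $i$, both before and after. While $i$ is not active, $\xi_i$ and $v_i$ stay constant. Incoming active velocities are nonzero, so two successive collisions at which $i$ is active have the same $\kappa$. Hence any two collisions with intersecting active sets have the same $\kappa$.

If all collisions have the same $\kappa$, then $\xi(0)-\kappa v$ is supported on the coordinates $i$ that are never active. For each of them $x\in F^+_{\{i\}}$ and $v_i\ne0$, as required.

Otherwise two collisions have different values of $\kappa$. Their active sets are disjoint, so $k=\nu$ and they are a splitting set $D$ and its complement. No active set meets both, so each equals one of them. Thus $x\in F_D^+$ and $\xi(0)\in\operatorname{span}\{v,P_Dv\}$. □

Fix $D$ and write the position as $(a,b)$, where $b$ consists of the coordinates in $D$. The *uncoupled motion* $(a(t),b(t))$ is defined by letting the two parts move independently:

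- The part $a$ moves in the table with $k-|D|$ non-periodic axes, in which the partner of each coordinate of $D$ has become a periodic coordinate. We call its phase space $\mathbf M'$.
- For the first kind of $D$, the part $b$ moves uniformly on a circle. For the second kind, it moves in the table with $k=0$ and $\Gamma=\{0\}$.

For $x\in F_D^+$ the uncoupled motion is the true forward motion, so it satisfies $\Delta\ge R$.

On $\mathbf M^\#$ we use the coordinates $\alpha=(a,\dot a/|\dot a|)\in\mathbf M'$ and $\beta=(b,\dot b/|\dot a|)$, rescaling time so that $a$ has unit speed. The position $a(t)$ is continuous in $\alpha$ at regular orbits. The position $b(t)$ is continuous in $\beta$ everywhere, since its table has no corners. Hence, if $\alpha$ has a regular forward orbit,
$$\Delta(a(t),b(t))<R\ \text{ for some }t>0\quad\Longrightarrow\quad(\alpha,\beta)\notin\overline{F_D^+}.\tag{3.2}$$
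The same holds backward in time.

**Lemma 3.3.** *For every $\beta$ with nonzero velocity and almost every $\alpha$, we have $\liminf\Delta(a(t),b(t))\le3R/4$ both as $t\to+\infty$ and as $t\to-\infty$.*

**Proof.** Suppose $\|b_i(t)\|>R/\sqrt2$ for all $i\in D$ and all large $t$. Then $b$ eventually has no collisions, so one of its coordinates passes through $0$, a contradiction. Thus some coordinate of $b$, belonging to the axis $j$ say, has norm at most $R/\sqrt2$ at times $t_n\to\infty$.

Let $O\subset\mathbf M'$ be the nonempty open set where $(u_l)_{l\ne j}$ is within $R/10$ of the corresponding part of a point of $\Gamma$. If $S^{t_n}\alpha\in O$, then at time $t_n$ we have $\Delta^2\le R^2/2+R^2/100<(3R/4)^2$.

The set $Z_N$ of those $\alpha$ for which this fails for all $n\ge N$ is disjoint from $S^{-t_n}O$ for $n\ge N$. The flow on $\mathbf M'$ is mixing, so $Z_N$ is null. Negative times are treated in the same way. □

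**Key Lemma 3.4 (Weak Ansatz).** *Almost every point of $\mathbf M$ is sufficient. Moreover, let $J$ be a past stratum of codimension one. At almost every point of $J$, the forward orbit is regular and every field neutral along it is tangent to $J$.*

**Proof.** By Lemma 3.3 and Fubini's theorem, each $F_D^+$ is null. Lemma 3.1 now gives the first claim.

The flow direction $(v,0)$ is tangent to $J$ by Lemma 2.1. In view of (2.2) and Lemma 3.1, it remains to show that $Y=(P_Dv,0)$ is tangent to $J$ almost everywhere on $J\cap F_D^+$.

Suppose it is transversal on a subset of positive area. Then the points $x+sY$, with $x$ in that subset and $0<s<R/8$ small, fill a set of positive volume. The uncoupled motion of $x+sY$ is that of $x$ with $b$ advanced along its path by a distance at most $s$. It therefore has $\Delta\ge7R/8$ for all $t\ge0$. This contradicts Lemma 3.3. □

## 4. Long Stable Disks Are Abundant

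Fix $x_0\in\operatorname{int}\mathbf M$ and a small section $\Pi$ at $x_0$. Choose $\tau>0$, depending only on $x_0$, so that orbits from $\Pi$ stay at distance at least $\tau$ from $\partial\mathbf Q$ for $|t|\le\tau$. Returns to $\Pi$ are then at least $\tau$ apart. For $x\in U$, let $n(t)$ be its number of returns to $U$ during $(0,t]$.

Throughout, $\delta$ is small, and constants $C$ do not depend on $\delta$, $\varepsilon$, $x$ or $n$. We use two elementary facts.

- **(i)** A field at a point of $\Pi$ with $Q_\tau(\xi)\le0$ has $|\dot\xi(0)|\le|\xi(0)|/\tau$, since $Q_\tau=Q_0+\tau|\dot\xi(0)|^2$.
- **(ii)** If two orbits stay $\eta$-close in $\mathbf Q$ during a time interval of length $\sigma$ in which neither collides, their velocities differ by at most $2\eta/\sigma$.

### Concave Arcs

A $C^1$ arc $\gamma:[0,1)\to\Pi$ is *concave up to time $T$* if, on $[0,T]$, the orbits of its points are regular and its tangent fields have $Q_t\le0$.

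Let such an arc start at $x\in U$ and have length at most $\delta$. Keeping $x$ fixed, slide its points along the flow by times at most $\delta$, so that $\delta q\perp v$ along the new arc $\tilde\gamma$. The flow preserves this orthogonality. For $0\le t\le T-1$, the projection of $S^t\tilde\gamma$ to $\mathbf Q$ is therefore a path of length
$$\ell(t)=\int_0^1|\xi_s(t)|\,ds\le\ell(0)\le2\delta,\tag{4.1}$$
where $\xi_s$ are the tangent fields of $\tilde\gamma$.

**Lemma 4.2.** *If $x_0$ is sufficient and $\Pi$ is small, then $\ell(t)\le C\theta^{n(t)}\delta$ for some $\theta<1$.*

**Proof.** Take a sufficient segment $[-T_0,T_0]$ of the orbit of $x_0$ whose ends are not collisions. There are $\theta_0<1$ and a neighborhood $V_0$ of $x_0$ such that, at points of $V_0$,
$$Q_{T_0}(\xi)\le0\quad\Longrightarrow\quad|\xi(T_0)|\le\theta_0|\xi(-T_0)|.$$
Otherwise a limit of normalized fields would be a nonzero field of constant norm on the segment.

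Take $\overline\Pi\subset V_0$. By (4.1) and (ii), the whole image of $\tilde\gamma$ lies in $V_0$ whenever $x$ returns to $U$ before time $t-\tau$. At least $n(t)/C-C$ such returns are centers of disjoint subintervals of $[0,t]$ of length $2T_0$. Each of these multiplies $\ell$ by at most $\theta_0$. □

If $x_0$ is not sufficient we put $\theta=1$, and the estimate remains true.

We say that $x\in U$ is *$\delta$-cut at time $t^*$* if some arc from $x$ of length at most $\delta$, concave up to time $t^*-1$, ends at a point whose first singular collision occurs at $t^*$.

**Lemma 4.3.** *There are constants $c_0\ge1$, depending only on $x_0$, and $C$ with the following property. Let $x\in U$ return regularly to $U$ at time $t$. Let $W$ be a disk at $S^tx$, of radius greater than $C\theta^{n(t)}\delta$, whose tangent fields have $Q_\tau\le0$.*

*Then either $x$ is $c_0\delta$-cut at a time at most $t+1$, or the flow carries some disk of radius $\delta$ at $x$ into $W$ along regular segments.*

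**Proof.** Consider the pairs $(x',t')$ with $x'\in\Pi$ and $t'\ge\tau$ such that $S^{[0,t']}x'$ is regular and ends in $W$. They form a manifold of dimension $d-1$. Its tangent fields have $Q\le0$ on $[0,t']$. By (i), the map $(x',t')\mapsto q(x')$ is a local diffeomorphism.

Lift a segment of length $\delta$ issuing from $q(x)$, starting at $(x,t)$. By (i), the lifted arc in $\Pi$ has length at most $c_0\delta$. By Lemma 4.2 and (i), its image in $W$ has length at most $C\theta^{n(t)}\delta$, so it stays away from the edge of $W$. Since $\langle\delta q,v\rangle$ is conserved, $t'$ has total variation at most $C\delta$.

The lift can therefore stop only at a point whose orbit is singular before time $t+1$, and then $x$ is cut. If no lift stops, the lifts form the required disk. □

### The Tail Bound

Let $B_n(T,\delta)$ be the set of $x\in U$ that are $\delta$-cut at a time $t^*>T$ with $n(t^*-3)=n$. The estimates below refer to outer measure.

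**Key Lemma 4.4.** *For every $\varepsilon>0$ there is a $T$ such that, for all small $\delta$, we have $m(B_n(T,\delta))\le\varepsilon\delta$ for every $n$. If $x_0$ is sufficient, the same statement holds for $\bigcup_nB_n(T,\delta)$.*

**Proof.** Let $\Sigma_T$ be the set of interior points with a singular collision in $(0,T]$. It is closed in $\operatorname{int}\mathbf M$. Put $\Sigma=\overline{\Sigma_4}$ and $h=\operatorname{dist}(\cdot,\Sigma)$.

*A crude bound.* Let $T\ge3$ and $x\in B_n(T,\delta)$. Let $x^*$ be the endpoint of the cutting arc $\tilde\gamma$ after sliding. By (A), the interval $[t^*-3,t^*-2]$ contains an interval $I$ of fixed length in which neither $x$ nor $x^*$ collides. For $t\in I$, Lemma 4.2 and (ii) give
$$S^tx^*\in\Sigma,\qquad\operatorname{dist}(S^tx,S^tx^*)\le C\theta^n\delta.\tag{4.5}$$

The interval $I$ lies between the $n$-th and the $(n+C)$-th return of $x$. The return map preserves $m$, and $d\mu=dm\,dt$. So for measurable $X\subset\mathbf M$,
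$$\text{if } S^Ix\subset X\text{ for every }x\in B_n,\text{ then }\ m(B_n)\le C\mu(X).\tag{4.6}$$
By (4.5) and (B), we get $m(B_n)\le C\theta^n\delta$.

*Use of the weak Ansatz.* By the time reversal of Key Lemma 3.4, there is a compact set $\Sigma^0\subset\Sigma\cap\operatorname{int}\mathbf M$ with $\operatorname{area}(\Sigma\setminus\Sigma^0)<\varepsilon$ and the following properties. Near $\Sigma^0$, the set $\Sigma$ is a smooth hypersurface. Backward orbits from $\Sigma^0$ are regular, and their neutral fields are tangent to $\Sigma$. Near $\Sigma^0$ the function $h$ is locally the absolute value of a smooth function, so $|dh|$ makes sense.

We claim that there are a time $T'$ and a neighborhood $V\subset\operatorname{int}\mathbf M$ of $\Sigma^0$ such that, along regular segments ending in $V$ at time $0$,
$$Q_0(\xi)\le0\quad\Longrightarrow\quad|dh(\xi(0),\dot\xi(0))|\le\varepsilon|\xi(-T')|.\tag{4.7}$$

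Otherwise there are points $z_i\to z\in\Sigma^0$, times $T_i\to\infty$ and fields $\xi_i$ such that $|\xi_i|$ is nonincreasing and at most $1$ on $[-T_i,0]$, while $|dh(\xi_i)|\ge\varepsilon$. The derivatives $\dot\xi_i(0)$ are bounded, since the last free flights have lengths bounded below.

A limit field along the backward orbit of $z$ has $|\xi|^2$ bounded, convex and nonincreasing on $(-\infty,0]$, hence constant. It is therefore neutral and tangent to $\Sigma$. This contradicts $|dh(\xi)|\ge\varepsilon$ and proves the claim.

*Conclusion.* Choose an open $V'\supset\Sigma^0$ with compact closure in $V$, and put $T=T'+3$. Let $x\in B_n(T,\delta)$ and $t\in I$.

If $S^tx^*\in V'$, then $S^t\tilde\gamma\subset V$ for small $\delta$, by (4.1) and (ii). Integrating (4.7) along this arc gives $h(S^tx)\le\varepsilon\ell(t-T')\le2\varepsilon\delta$. If $S^tx^*\notin V'$, we use (4.5). In both cases $S^tx$ lies in
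$$X=\{h\le2\varepsilon\delta\}\cup(\Sigma\setminus V')^{[C\delta]}.$$
By (B) and (4.6), $m(B_n)\le C\varepsilon\delta$. If $\theta<1$, then also
$$\sum_nm(B_n)\le C\delta\sum_n\min(\varepsilon,\theta^n)\le C\sqrt\varepsilon\,\delta.$$
Since $\varepsilon$ is arbitrary, both claims follow. □

### Local Ergodicity

A bounded measurable function $g$ on $\Pi$ is a *Hopf function* if there is a set $\Omega$ of full measure such that $g(x)=g(x')$ whenever $x,x'\in\Omega$ and $x'$ lies on a stable or unstable disk at $x$.

**Proposition 4.8.** *If $x_0$ is sufficient and $\Pi$ is small, then every Hopf function is almost everywhere constant on the ball $U_0$ concentric with $U$ and of half its radius.*

**Proof.** *Choice of the section.* Let $E^s$ be the space of fields at $x_0$ that are bounded for $t\ge0$. By convexity, these are exactly the fields with $Q_t\le0$ for all $t$. They satisfy $\int_0^\infty|\dot\xi|^2\le-Q_0(\xi)$, so the constant $\omega$ vanishes on $E^s$.

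The space $E^s$ contains any limit, as $t\to\infty$, of the $(d-1)$-dimensional spaces $\{\dot\xi(t)=0\}$. By (i), it is therefore a graph over the $q$-space. The same holds for its time reversed analogue $E^u$. A field in $E^s\cap E^u$ has constant norm, so $E^s\cap E^u=0$.

By the contraction principle there is an $L\ge1$ with this property: two disks of radius $L\delta$, at points within $3\delta$ of each other, meet transversally if their tangent spaces are close enough to $E^s$ and $E^u$ respectively.

Fix $\eta>0$ small enough for this, and small compared with $1/(c_0L)$. By compactness there is a $T_1$ such that, on a small enough $\Pi$, every unit tangent vector with $Q_{T_1}\le0$ is $\eta$-close to $E^s$. We also require $\Pi\cap\Sigma_{T_1+1}=\emptyset$, and we impose the time reversed conditions.

Call a point *long* if it has stable and unstable disks of radius $L\delta$. Call $z\in U_0$ *good* if the long points have positive measure in the ball $B(z,\delta)$. We claim that
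$$m\{z\in U_0:\ z\text{ is not good}\}=o(\delta).\tag{4.9}$$

By Poincaré recurrence, almost every $x\in U$ returns infinitely often to points of $U$ having stable disks of a fixed radius $\rho(x)>0$. Apply Lemma 4.3 to a late return. It shows that $x$ has a stable disk of radius $L\delta$ unless it is $c_0L\delta$-cut. Given $\varepsilon$, take $T$ from Key Lemma 4.4.

*Cuts after time $T$.* These points have measure at most $C\varepsilon\delta$. By Fubini's theorem and Markov's inequality, they fill at most a tenth of $B(z,\delta)$, except for a set of centers $z$ of measure at most $C\varepsilon\delta$.

*Cuts up to time $T$.* Outside a compact subset of zero area, $Z=\overline{\Sigma_T\cap\Pi}$ is locally a single hypersurface stratum in $\Pi$. Let $Z_1$ be a compact neighborhood of that subset in $Z$, of area less than $\varepsilon$. Discard the centers within $2c_0L\delta$ of $Z_1$. By (B), their measure is at most $C\varepsilon\delta$.

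For every other center $z$, the set $Z\cap B(z,2c_0L\delta)$ is empty or lies within $o(\delta)$ of a tangent hyperplane $H$, uniformly in $z$. By Lemma 2.1, $H$ is parallel to $\ker\omega(\cdot,\zeta)$ for a unit vector $\zeta$ with $Q_{T_1}(\zeta)\le0$.

Both $\zeta$ and the unit tangents $\xi$ of a cutting arc are $\eta$-close to $E^s$. Hence $|\omega(\xi,\zeta)|\le3\eta$. The cut points of $B(z,\delta)$ thus lie within $3\eta c_0L\delta+o(\delta)$ of $H$. By the choice of $\eta$, they fill at most a tenth of the ball.

Unstable disks exclude at most two further tenths. This proves (4.9).

*Difference quotients.* Let $z,z'$ be good and $|z-z'|\le\delta$. By the choice of $L$ and by (C), $g(x)=g(x')$ for almost every pair of long points $x\in B(z,\delta)$, $x'\in B(z',\delta)$. So $g$ has one essential value $g_\delta(z)$ on the long points of $B(z,\delta)$, and $g_\delta(z)=g_\delta(z')$. Put $g_\delta=0$ at the remaining centers.

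Almost every point is long for all small $\delta$. By Lebesgue's differentiation theorem, $g_\delta\to g$ almost everywhere on $U_0$. For a unit vector $e$ and $\varphi\in C_c^\infty(U_0)$, estimate (4.9) gives
$$\int g\,\partial_e\varphi\,dm=\lim_{\delta\to0}\int\frac{g_\delta(z-\delta e)-g_\delta(z)}{\delta}\,\varphi(z)\,dm(z)=0.$$
Hence $g$ is almost everywhere constant on $U_0$. □

## 5. Proof of the Theorem

Let $f$ be the Birkhoff average of a continuous function with compact support in $\operatorname{int}\mathbf M$. It suffices to show that every such $f$ is almost everywhere constant.

Let $K$ be the set of points of $\operatorname{int}\mathbf M$ having no neighborhood on which $f$ is almost everywhere constant. It is closed in $\operatorname{int}\mathbf M$ and invariant along regular segments.

Forward and backward averages agree almost everywhere, so $f$ is a Hopf function on every section. By Proposition 4.8, $K$ contains no sufficient point. In particular $\mu(K)=0$. We modify $f$ on a null set so that it is locally constant off $K$.

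**Lemma 5.1.** *The points with ordinary orbits are dense in $K$.*

**Proof.** By Baire's theorem, it suffices to show that each stratum meets $K$ in a meager subset of $K$. We need only treat past strata. Future singular collisions then follow by time reversal, and future degenerate collisions by the invariance of $K$.

Strata are $\sigma$-compact. So if the claim fails, there are a past stratum $J$ and an open set $O$ with $\emptyset\ne K\cap O\subset J$. We may take $O$ to be a coordinate ball in which $J$ is flat. The set $O\setminus K$ is disconnected, since otherwise $f$ would be almost everywhere constant on $O$. Hence $J$ is a hypersurface and
$$K\cap O=J\cap O.$$

Let the special collisions of $J$ occur during $[-T_J,0)$. By (2.2), choose $x_0\in J\cap O$ with an ordinary forward orbit. It is not periodic, as its past is not ordinary. So there is a section $\Pi\subset O$ at $x_0$ all of whose return times exceed $T_J$. We shall find a point of $J$ that returns to $\Pi$.

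Let $\zeta$ be the field of $J$ at $x_0$. If $\xi(0)=\zeta(0)$ and $Q_0(\xi)\le0$, then
$$\omega(\xi,\zeta)=Q_0(\zeta)-Q_0(\xi)\ge Q_0(\zeta)>0.$$
Consider a disk whose tangent fields have $Q_\tau\le0$, and move on it in the $q$-direction $\zeta(0)$. By (i) and continuity, a defining function of $J$ changes at a rate bounded away from zero, provided $\Pi$ is small. Thus there is an $L$ such that every such disk of radius $L\delta$, at a point of $U\cap J^{[\delta]}$, meets $J$.

The layer $U\cap J^{[\delta]}$ has measure at least $\delta/C$. Almost every point $x$ of it returns regularly to $U$. Apply Lemma 4.3 to the first return and the flat disk $p=\mathrm{const}$. We obtain a disk of radius $L\delta$ at $x$ that returns regularly to $\Pi$, unless $x$ is $c_0L\delta$-cut with $n(t^*-3)=0$.

By Key Lemma 4.4, such cuts after a suitable time $T$ account for measure at most $C\varepsilon\delta$. Points of the layer cut earlier are within $C\delta$ of both $J$ and $\Sigma_T$. These two sets intersect in zero area in $\Pi$. Applying (B) to shrinking compact neighborhoods in $J$ of their intersection, we see that those points have measure $o(\delta)$.

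For small $\varepsilon$ and $\delta$, some point of the layer therefore has the desired disk. This disk meets $J$ at a point $x'$ that returns regularly to $\Pi$ at a time $t>T_J$. For every $x''\in J$ near $x'$, invariance gives $S^tx''\in K\cap O\subset J$. So every such $x''$ has a special collision in its future, contrary to (2.2). □

**Lemma 5.2.** *Let $\mathcal A\times\mathcal B\subset\mathbf M^\#$ be an open box in the coordinates $(\alpha,\beta)$ of a splitting set $D$. Suppose $K\cap(\mathcal A\times\mathcal B)\subset\overline{F_D}$. Then $K\cap(\mathcal A\times\mathcal B)$ is a union of fibers $\{\alpha\}\times\mathcal B$.*

**Proof.** Let $\alpha_0\in\mathcal A$ be sufficient in $\mathbf M'$. Take a small section $\Pi$ at $\alpha_0$ and a small $s_0>0$. Fix $\beta\in\mathcal B$.

Since $\Delta$ is Lipschitz, the set of $\alpha$ satisfying the conclusion of Lemma 3.3 is closed along orbits. By Fubini's theorem, it contains almost every $\alpha\in\Pi$. Take such an $\alpha$, a point $\alpha'$ on a stable disk at $\alpha$, and $|s|<s_0$.

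By (i) and (4.1), the forward orbits of $\alpha$ and $S^s\alpha'$ stay within $R/8$ of each other. Hence $(S^s\alpha',\beta)\notin K$, by (3.2). These points form a connected set, so
$$f(S^s\alpha',\beta)=f(\alpha,\beta).$$
The same holds for unstable disks. Thus $f(\cdot,\beta)$ is a Hopf function on $\Pi$. By Proposition 4.8 for $\mathbf M'$, it equals a constant $c(\beta)$ almost everywhere on $W=S^{(-s_0,s_0)}U_0$. The set $W$ does not depend on $\beta$.

Each slice $W\times\{\beta\}$ contains a point outside $K$, near which $f$ is constant. So $c$ is locally constant, and $f$ is constant on $W\times\mathcal B$. We have shown that almost every fiber avoids $K$ and carries a single value of $f$.

Now suppose $(\alpha,\beta)\notin K$, and let $f=c$ near this point. Then $f=c$ on almost every nearby fiber. Therefore $\{\alpha\}\times\mathcal B$ does not meet $K$. □

**Corollary 5.3.** $K\cap\mathbf M^\#=\emptyset$.

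**Proof.** Suppose not. Ordinary points are dense in $K\cap\mathbf M^\#$. They are not sufficient, so by Lemma 3.1 each lies in some $F_D$. Thus finitely many closed sets $\overline{K\cap F_D}$ cover $K\cap\mathbf M^\#$, and one of them contains a nonempty relatively open subset.

We obtain a point $x=(\alpha,\beta)\in K\cap F_D$ and a box around it to which Lemma 5.2 applies. In particular $\{\alpha\}\times\mathcal B\subset K$.

Let $D$ be of the first kind, with axis $j$, so that $b(t)=b+\lambda t$. The orbit of $\alpha$ is regular and has ball collisions at times $t_n\to\infty$. At these times $u_j\ne0$, because $x$ is ordinary. For large $n$, a small change of $\lambda$ achieves $b+\lambda t_n\in2\mathbb Z$. Then $\Delta^2=R^2-u_j(t_n)^2<R^2$ at time $t_n$. By (3.2), this point of the fiber is not in $K$, a contradiction.

Let $D$ be of the second kind. Its complement is a splitting set with the same $F_D$. By Lemma 5.2, we may vary the state of $b$ and the ratio of the speeds near $x$ without leaving $K$. By the same lemma for the complement, we may also vary the state of $a$. So $K$ has interior points, contrary to $\mu(K)=0$. □

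If the coordinates of $v$ are rationally independent, the connected set $\operatorname{int}\mathbf Q\times\{v\}$ lies in $\mathbf M^\#$. By Corollary 5.3, $f$ has a single value $\psi(v)$ on it.

Invariance of $f$ across regular collisions gives $\psi\circ\mathcal R=\psi$ almost everywhere, for every reflection $\mathcal R$ that occurs at such a collision. The cylinders supply all reflections of $\dot u\in\mathbb R^\nu$. The wall $y_j=u_j$ interchanges $\dot u_j$ and $\dot y_j$.

The group they generate contains the rotations in the coordinate planes $(\dot u_i,\dot u_j)$ and $(\dot u_i,\dot y_j)$, $i\ne j$. Since $\nu\ge2$, these planes connect all $d$ coordinates, so the group contains $SO(d)$. Hence $\psi$ is almost everywhere constant, and the flow is ergodic.

By Key Lemma 3.4 and (D), it is a Bernoulli flow. This completes the induction. □

## References

1. P. Bálint, N. Chernov, D. Szász, I. P. Tóth, Multi-dimensional semi-dispersing billiards: singularities and the fundamental theorem, *Ann. Henri Poincaré* 3 (2002).
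2. P. Bálint, S. Troubetzkoy, Ergodicity of two hard balls in integrable polygons, *Nonlinearity* 17 (2004); arXiv:math/0310331.
3. D. Burago, S. Ferleger, A. Kononenko, Uniform estimates on the number of collisions in semi-dispersing billiards, *Ann. of Math.* 147 (1998).
4. N. Chernov, C. Haskell, Nonuniformly hyperbolic K-systems are Bernoulli, *Ergodic Theory Dynam. Systems* 16 (1996).
5. N. Chernov, N. Simányi, Upgrading the local ergodic theorem for planar semi-dispersing billiards, *J. Stat. Phys.* 139 (2010); arXiv:0705.4125.
6. H. Federer, *Geometric Measure Theory*, Springer, 1969.
7. A. Katok, K. Burns, Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems, *Ergodic Theory Dynam. Systems* 14 (1994).
8. A. Katok, J.-M. Strelcyn, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Math. 1222, Springer, 1986.
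9. A. Krámli, N. Simányi, D. Szász, A "transversal" fundamental theorem for semi-dispersing billiards, *Comm. Math. Phys.* 129 (1990).
10. K. Kurdyka, On a subanalytic stratification satisfying a Whitney property with exponent 1, in *Real Algebraic Geometry*, Lecture Notes in Math. 1524, Springer, 1992.
11. C. Liverani, M. Wojtkowski, Ergodicity in Hamiltonian systems, *Dynamics Reported* 4 (1995); arXiv:math/9210229.
12. D. Ornstein, B. Weiss, On the Bernoulli nature of systems with some hyperbolic structure, *Ergodic Theory Dynam. Systems* 18 (1998).
13. N. Simányi, The K-property of N billiard balls I, *Invent. Math.* 108 (1992).
14. N. Simányi, Ergodicity of hard spheres in a box, *Ergodic Theory Dynam. Systems* 19 (1999); arXiv:math/9703213.
15. N. Simányi, Proving the ergodic hypothesis for billiards with disjoint cylindric scatterers, *Nonlinearity* 17 (2004); arXiv:math/0207223.
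16. N. Simányi, Conditional proof of the Boltzmann–Sinai ergodic hypothesis, *Invent. Math.* 177 (2009); arXiv:math/0605358.
17. N. Simányi, The Boltzmann–Sinai ergodic hypothesis in full generality, arXiv:1007.1206.
18. Ya. G. Sinai, Dynamical systems with elastic reflections, *Russian Math. Surveys* 25 (1970).
19. Ya. G. Sinai, N. I. Chernov, Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls, *Russian Math. Surveys* 42 (1987).
20. D. Szász, The K-property of "orthogonal" cylindric billiards, *Comm. Math. Phys.* 160 (1994).
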